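\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{example}[lemma]{Example}
\renewcommand\leq\leqslant
\renewcommand\geq\geqslant
\newcommand\N{{\mathbb N}}
\newcommand\ceil[1]{\left\lceil #1\right\rceil}
\newcommand\floor[1]{\left\lfloor #1\right\rfloor}

\title{On the left elements and the primitive elements\\ of a numerical semigroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Wilf conjecture asserts that the conductor $c$ of a numerical semigroup is at most $pk$, where $p$ is the number of primitive elements and $k$ is the number of left elements. We prove three results that are valid in every genus. First, $pk>c\log 2$ for all numerical semigroups, so the conjecture is true up to the factor $\log 2=0.693\ldots$ Second, the conjecture holds, and we determine its cases of equality, whenever the multiplicity is at most $p^3/15$. The best explicit range known for all $p$ was linear. Third, it holds whenever at least half of the primitive elements are right generators.

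Together with a computation of Bacher, these results prove the conjecture for semigroups with at most $23$ left elements, where the previous bound was $13$. The full conjecture remains open.
\end{abstract}

\section{Introduction}

Let $\Lambda\neq\N$ be a {\em numerical semigroup}, that is, a subset of $\N$ that contains $0$, is closed under addition and misses only finitely many integers. The number of missing integers is its {\em genus}, its least positive element $m$ is its {\em multiplicity}, and the least $c$ with $c+\N\subseteq\Lambda$ is its {\em conductor}. The elements of $\Lambda$ below $c$ are its {\em left elements}, and their number $k$ is its {\em rank}. A positive element is {\em primitive} if it is not a sum of two positive elements. We write $p$ for the number of primitive elements and $r$ for the number of {\em right generators}, which are the primitive elements that are at least $c$. Removing one right generator gives a child of $\Lambda$ in the semigroup tree. The conjecture of Wilf \cite{Wilf} is the inequality
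$$W(\Lambda):=pk-c\geq 0.$$

One line of work checks the inequality along the tree. Bras-Amor\'os \cite{BA} reached genus $66$ with the seeds algorithm, Delgado, Eliahou and Fromentin \cite{DEF} reached genus $100$, and Bacher \cite{Bacher} reached conductor $200$. A second line proves it under a hypothesis on the invariants. The conjecture holds if $p\leq 3$ \cite{FGH}, if $c\leq 3m$ \cite{EliahouMacaulay}, and if $k\leq 12$ \cite{EM} or $k=13$ \cite{Gaspar}. Sammartano \cite{Sammartano} proved it for $m\leq 2p$. Eliahou extended this to $m\leq 3p$ \cite{EliahouGraph}, and to $m\leq 4p$ when $m$ divides $c$ \cite{EliahouDivsets}. A third line looks for weaker inequalities without hypotheses. Zhai \cite{Zhai} showed that $W\geq-(p-2)(m-1)/2$. From this, Hellus, Rechenauer and Waldi \cite{HRW} obtained $k/c\geq 2/(p^2-p+2)$. D'Anna and Moscariello \cite{DM} proved $c\leq pk^2$.

Very recently, Svoray \cite{Svoray} settled the case $p=4$ and showed that the conjecture has at most finitely many counterexamples. He proved the same for the statement, proposed by Moscariello and Sammartano \cite{MS}, that $W=0$ only if $p=2$ or $\Lambda=m\N\cup(qm+\N)$ for some $q$. His bound on the conductor of an exception is larger than $2^{10^{127}}$, so the remaining cases cannot be enumerated.

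We give inequalities that have no exceptions. The first one is
$$pk\ \geq\ \sum_{t=0}^{m-1}\ceil{\frac{c+t}{m+t}}\ >\ c\log 2 .$$
Thus the proportion $k/c$ always exceeds $0.693/p$. To our knowledge, the best explicit bound valid for all semigroups was of order $1/p^2$. The same inequality contains Eliahou's theorem for $c\leq 3m$, and it leads to the conjecture for $r\geq p/2$. The second result is that the conjecture and the statement on equality both hold if
$$m\leq p^3/15.$$
This extends the range $m\leq 3p$ for every $p\geq 7$. For $p=10$ it covers $m\leq 66$ instead of $m\leq 30$, and for $p=20$ it covers $m\leq 533$ instead of $m\leq 60$.

Several of our tools come from earlier work. The diagram of factorizations of the Ap\'ery set and the summation along its lines are due to Zhai \cite{Zhai}. The weighted count of blocked directions is taken from \cite[Lemma 2.6]{Svoray}, and Lemma~\ref{l:count} below is a close relative of identity (2.4) in that paper. The use of Macaulay's theorem in this problem is due to Eliahou \cite{EliahouMacaulay}. Our treatment of sums of two primitive elements follows the argument of Bacher \cite[Section 2.2]{Bacher}.

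In Section~\ref{s:window} we obtain left elements from the factorizations of $c,\dots,c+m-1$ and prove the first inequality. In Section~\ref{s:diagram} we bound $W$ in terms of the Ap\'ery diagram. In Section~\ref{s:cubic} we deduce the conjecture for $m\leq p^3/15$, and in Section~\ref{s:rank} for $k\leq 23$. In Section~\ref{s:howfar} we describe what is left open.

\section{Left elements obtained from the integers that follow the conductor}\label{s:window}

For each $t$ with $0\leq t<m$ the integer $c+t$ belongs to $\Lambda$. Fix a factorization
$$c+t=\sum_a n_a(t)\,a,\qquad n_a(t)\in\N,$$
where $a$ runs over the primitive elements.

\begin{lemma}\label{l:count}
For every primitive element $a$,
$$k\geq\sum_{t=0}^{m-1}n_a(t)\ceil{\frac{a-t}{m}}.$$
\end{lemma}

\begin{proof}
Consider the integers
$$c+t+jm-ia,\qquad 0\leq t<m,\quad 0\leq j<\ceil{\frac{a-t}{m}},\quad 1\leq i\leq n_a(t).$$
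They belong to $\Lambda$ because $i\leq n_a(t)$. The condition on $j$ says that $t+jm<a$, so they are smaller than $c$. The class of such an integer modulo $a$ determines $t+jm$, hence $t$ and $j$, and then the integer determines $i$. So they are distinct left elements.
\end{proof}

\begin{example}\label{ex:14}
Let $\Lambda$ be generated by $14,22,23$ and all the integers from $56$ on. Then $m=14$, $c=56$, $p=7$, $r=4$ and $k=13$. For $a=22$ the nonzero values of $n_a(t)$ are $2,1,1,3,2,1$, at $t=2,3,8,10,11,12$. The ceiling is $2$ for $t<8$ and $1$ otherwise. The sum is $4+2+1+3+2+1=13$, so every left element is found.
\end{example}

Let $q=\ceil{c/m}$. Since $0,m,\dots,(q-1)m$ are left elements, we have $k\geq q$. The middle term in the next theorem is $E(\Lambda)+c$, where $E(\Lambda)$ is the Eliahou constant (see \cite{EliahouMacaulay,BA}).

\begin{theorem}\label{t:log}
Every numerical semigroup $\Lambda\neq\N$ satisfies
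$$pk\ \geq\ (p-r)k+rq\ \geq\ \sum_{t=0}^{m-1}\ceil{\frac{c+t}{m+t}}\ \geq\ m+(c-m)\log 2 .$$
In particular, $pk>c\log 2$.
\end{theorem}

\begin{proof}
The first inequality is $k\geq q$. For the second one, let $a$ be primitive and $0\leq t<m$. The integer $\nu=\ceil{(a-t)/m}$ is at least $1$, so $a\leq \nu m+t\leq\nu(m+t)$. Hence
$$\sum_a n_a(t)\ceil{\frac{a-t}{m}}\geq\sum_a\frac{n_a(t)\,a}{m+t}=\frac{c+t}{m+t},$$
and the left side is an integer.

Let $T$ be the set of those $t$ for which $c+t$ is not primitive. The right generators lie in $[c,c+m)$, so $|T|=m-r$. If $t\in T$, every summand of $c+t$ is at most $c+t-m<c$. Adding the inequalities of Lemma~\ref{l:count} for the $p-r$ primitive elements below $c$, we get
\begin{equation}\label{eq:left}
(p-r)k\geq\sum_{t\in T}\ceil{\frac{c+t}{m+t}}.
\end{equation}
Since $c\geq m$, we have $(c+t)/(m+t)\leq c/m$. So each of the $r$ missing terms is at most $q$, which proves the second inequality. The third one follows from
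$$\frac{c+t}{m+t}=1+\frac{c-m}{m+t}\qquad\mbox{and}\qquad\sum_{t=0}^{m-1}\frac1{m+t}>\int_m^{2m}\frac{ds}s=\log 2.\qedhere$$
\end{proof}

If $m<c\leq 3m$, all the terms of the sum in Theorem~\ref{t:log} are at least $2$, and those with $t<c-2m$ are equal to $3$. So the sum is at least $c$, as it also is for $c=m$. This recovers the main theorem of \cite{EliahouMacaulay}.

\begin{corollary}\label{c:right}
The Wilf conjecture holds for every semigroup with $r\geq p/2$.
\end{corollary}

\begin{proof}
Suppose $pk<c$. By \cite{EliahouGraph}, which proves the conjecture for $m\leq 3p$, we have $m>3p$. From \eqref{eq:left} and the estimates after it,
$$\frac{p-r}{p}\,c\geq(p-r)k>c\log 2-\frac{rc}{m}\geq c\log2-\frac{rc}{3p}.$$
Therefore $r/p<\frac32(1-\log 2)<0.47$.
\end{proof}

The ten semigroups with negative Eliahou constant listed in \cite{BA} have three primitive elements below the conductor and at least four right generators, so the corollary applies to all of them.

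\section{The Ap\'ery diagram and its blocked directions}\label{s:diagram}

Let $d=p-1$ and let $a_1,\dots,a_d$ be the primitive elements other than $m$. We call the vectors $x\in\N^d$ {\em words}, and we write $e_1,\dots,e_d$ for the unit vectors. The {\em length} of $x$ is $|x|=\sum x_i$ and its {\em weight} is $w(x)=\sum x_ia_i$. A word $y$ {\em divides} $x$ if $y_i\leq x_i$ for all $i$.

The least elements of $\Lambda$ in the $m$ classes modulo $m$ form the {\em Ap\'ery set}. They are smaller than $c+m$, and $m$ does not occur in their factorizations. For each of them take the lexicographically least word having it as weight. These $m$ words form the {\em Ap\'ery diagram} $I$, which contains $0,e_1,\dots,e_d$. Every divisor $y$ of a word $x\in I$ is in $I$. Indeed, if $w(y)-m$ were in $\Lambda$, then so would be $w(x)-m$, and if an earlier word $y'$ had the weight of $y$, then $x-y+y'$ would precede $x$.

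For $x\in I$ define the integers $D(x)\geq 0$ and $0\leq t(x)<m$ by
$$w(x)+D(x)m=c+t(x).$$
Then $D(x)=\ceil{(c-w(x))/m}$ is the number of left elements congruent to $w(x)$, and $t(x)$ takes each of the values $0,\dots,m-1$ once. Hence $k=\sum_{x\in I}D(x)$. Also, $\ceil{(c-t)/m}$ counts the integers in $[0,c)$ that are congruent to $t$, so
\begin{equation}\label{eq:c}
c=\sum_{x\in I}\ceil{\frac{c-t(x)}m}=\sum_{x\in I}\left(D(x)+\ceil{\frac{w(x)-2t(x)}{m}}\right).
\end{equation}
If $y$ divides $x\in I$, then
\begin{equation}\label{eq:drop}
D(y)-D(x)=\ceil{\frac{w(x-y)-t(x)}{m}}\geq\floor{\frac{w(x-y)}m}\geq|x|-|y|.
\end{equation}

A {\em line} in direction $i$ is a maximal set of words of $I$ that differ only in the $i$th coordinate. It has the form $x^0,\dots,x^\ell$, where the $i$th coordinate of $x^j$ is $j$. We write $s_+=\max(s,0)$.

\begin{lemma}\label{l:line}
For a line $x^0,\dots,x^\ell$ in direction $i$ and for $\theta\in\{1,2\}$,
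$$\sum_{j=0}^\ell D(x^j)\geq(\ell+1)D(x^\ell)+\sum_{j=1}^\ell\left(\min(j,\theta)\ceil{\frac{a_i-t(x^j)}{m}}+\floor{\frac{(j-\theta)_+a_i}{m}}\right).$$
\end{lemma}

\begin{proof}
Let $\Delta_j=D(x^{j-1})-D(x^j)$, which equals $\ceil{(a_i-t(x^j))/m}$ by \eqref{eq:drop}. The left side is $(\ell+1)D(x^\ell)+\sum_j j\Delta_j$. Write $j=\min(j,\theta)+(j-\theta)_+$. By \eqref{eq:drop} again,
$$\sum_{j=1}^\ell(j-\theta)_+\Delta_j=\sum_{n=1}^{\ell-\theta}\left(D(x^{\ell-n})-D(x^\ell)\right)\geq\sum_{n=1}^{\ell-\theta}\floor{\frac{na_i}{m}}.\qedhere$$
\end{proof}

A direction $i$ is {\em blocked} at $y\in I$ if $y+e_i\notin I$. Define
$$\beta(y)=\sum_{i\text{ blocked at }y}(y_i+1),$$
and, for words of length at least $3$,
$$\kappa(x)=\max\left(3,\ \sum_{i=1}^d\min(x_i,2)\right).$$
Notice that $3\leq\kappa(x)\leq|x|$.

\begin{proposition}\label{p:blocked}
Every numerical semigroup $\Lambda\neq\N$ satisfies
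$$W(\Lambda)\geq\sum_{y\in I}D(y)\beta(y)-\sum_{x\in I,\ |x|\geq 3}(\kappa(x)-2).$$
\end{proposition}

\begin{proof}
Apply Lemma~\ref{l:line} to all the lines in all directions, with $\theta=2$ for the lines through $0$ and $\theta=1$ for the others. The left sides add up to $dk$, and the terms $(\ell+1)D(x^\ell)$ add up to $\sum_y D(y)\beta(y)$. Adding $k=\sum_x D(x)$ we obtain
$$pk\geq\sum_{y\in I}D(y)\beta(y)+\sum_{x\in I}\big(D(x)+P(x)\big),$$
where $P(x)$ collects the remaining terms attached to $x$. By \eqref{eq:c}, it suffices to show that
$$\delta(x):=\ceil{\frac{w(x)-2t}{m}}-P(x),\qquad t=t(x),$$
is at most $0$ if $|x|\leq 2$ and at most $\kappa(x)-2$ otherwise. We use that the ceiling function is subadditive.
\begin{itemize}
\item If $x=0$, then $P(x)=0$ and $\delta(x)\leq0$.
\item If $x=je_i$ with $j\geq1$, then
$$P(x)=\min(j,2)\ceil{\frac{a_i-t}m}+\floor{\frac{(j-2)_+a_i}m},\qquad w(x)-2t\leq\min(j,2)(a_i-t)+(j-2)_+a_i.$$
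So $\delta(x)\leq0$ for $j\leq2$, and $\delta(x)\leq 1=\kappa(x)-2$ for $j\geq3$.
\item If $x$ has $s\geq2$ nonzero coordinates, then none of its lines passes through $0$, and
\begin{align*}
P(x)&=\sum_{x_i\geq1}\ceil{\frac{a_i-t}m}+\sum_{x_i\geq2}\floor{\frac{(x_i-1)a_i}m},\\
w(x)-2t&=\sum_{x_i\geq1}(a_i-t)+\sum_{x_i\geq2}(x_i-1)a_i+(s-2)t.
\end{align*}
Since $t<m$, we get $\delta(x)\leq\#\{i:x_i\geq2\}+s-2=\sum_i\min(x_i,2)-2$. This is $0$ if $|x|=2$ and at most $\kappa(x)-2$ if $|x|\geq3$.\qedhere
\end{itemize}
\end{proof}

\begin{example}
In Example~\ref{ex:14}, the diagram consists of the ten words of length at most $3$ in $22$ and $23$, together with the four right generators. At each of the five words of length $1$ or $2$ in $22$ and $23$ we have $\beta=4$, and the values of $D$ there are $3,3,1,1,1$. There are four words of length $3$. Proposition~\ref{p:blocked} gives $W\geq36-4=32$, and in fact $W=35$.
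\end{example}

\section{Semigroups with many primitive elements}\label{s:cubic}

For real $z$ let $\binom{z+j-1}{j}=z(z+1)\cdots(z+j-1)/j!$. For a set $A$ of words of length $h\geq1$, let $\partial A$ be the set of words of length $h-1$ that divide a word of $A$. We use Macaulay's theorem in the following form \cite[Section 5]{EliahouMacaulay}:
$$\mbox{if }\ |A|=\binom{z+h-1}{h}\ \mbox{ with $z\geq1$ real, then }\ |\partial A|\geq\binom{z+h-2}{h-1}.$$
By iteration, for $0\leq j\leq h$,
\begin{equation}\label{eq:mac}
\#\{y:\ |y|=j,\ y\mbox{ divides a word of }A\}\geq\binom{z+j-1}{j}.
\end{equation}

Let $I_h$ be the set of words of $I$ of length $h$. If $h\geq3$ and $I_h\neq\emptyset$, define $z_h\geq1$ and $\kappa_h$ by
$$|I_h|=\binom{z_h+h-1}{h},\qquad\kappa_h=\max_{x\in I_h}\kappa(x).$$
For $\kappa\geq3$, put
$$\zeta_\kappa(p)=\frac{\kappa(p-1)}{2\kappa-2}-\frac{\kappa-2}{2}.$$

\begin{lemma}\label{l:layers}
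With the sum taken over all $h\geq3$ such that $I_h\neq\emptyset$,
$$W(\Lambda)\geq\sum_h\frac{2\kappa_h-2}{\kappa_h}\,\big(\zeta_{\kappa_h}(p)-z_h\big)\,|\partial I_h|.$$
\end{lemma}

\begin{proof}
The sets $\partial I_h$ are disjoint, and $D\geq1$ on them by \eqref{eq:drop}. So Proposition~\ref{p:blocked} gives $W\geq\sum_hW_h$, where
$$W_h=\sum_{y\in\partial I_h}\beta(y)-(\kappa_h-2)|I_h|.$$
Fix $h$ and write $z=z_h$ and $\kappa=\kappa_h$. For $y\in\partial I_h$, the sum of $y_i+1$ over all directions is $d+h-1$. The pairs $(y,i)$ that are not blocked correspond to the pairs $(x,i)$ with $x=y+e_i\in I_h$, and they contribute $\sum_{x\in I_h}|x|=h|I_h|$. Hence
$$W_h=(d+h-1)|\partial I_h|-h|I_h|-(\kappa-2)|I_h|.$$
By Macaulay's theorem, $h|I_h|\leq(z+h-1)|\partial I_h|$. Since $z\geq1$ and $\kappa\leq h$, we also have $(z+h-1)/h\leq(z+\kappa-1)/\kappa$. Therefore
$$\frac{W_h}{|\partial I_h|}\geq d-z-\frac{(\kappa-2)(z+\kappa-1)}{\kappa}=\frac{2\kappa-2}{\kappa}\big(\zeta_\kappa(p)-z\big).\qedhere$$
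\end{proof}

A word $x$ has $\prod_i(x_i+1)$ divisors. If $\kappa(x)=\kappa\geq4$, this number is at least
$$\mu_\kappa=\begin{cases}3^{\kappa/2}&\mbox{if $\kappa$ is even,}\\ 2\cdot3^{(\kappa-1)/2}&\mbox{if $\kappa$ is odd.}\end{cases}$$
The next lemma shows that a term in Lemma~\ref{l:layers} can fail to be positive only when $m$ is large.

\begin{lemma}\label{l:large}
If $z_h\geq\zeta_{\kappa_h}(p)$ for some $h\geq3$ with $I_h\neq\emptyset$, then $15m>p^3$.
\end{lemma}

\begin{proof}
Write $z=z_h$ and $\kappa=\kappa_h$. Adding \eqref{eq:mac} for $j=0,\dots,\kappa$ gives
\begin{equation}\label{eq:size}
m=|I|\geq\binom{z+\kappa}{\kappa}=\frac{(z+1)\cdots(z+\kappa)}{\kappa!}.
\end{equation}
If $\kappa=3$, then $z\geq(3p-5)/4$, and so
$$m\geq\frac{(3p-1)(3p+3)(3p+7)}{384}>\frac{27p^3}{384}>\frac{p^3}{15}.$$

Now let $\kappa\geq4$ and suppose that $p^3\geq15m$. Since $m\geq\mu_\kappa$, we have $p\geq p_\kappa$, where $p_\kappa$ is given by the table below for $\kappa\leq8$, and $p_\kappa=\kappa+4$ for $\kappa\geq9$. For the latter we use $15\mu_\kappa>(\kappa+3)^3$, which holds for $\kappa=9$ and persists because $\mu_{\kappa+1}\geq\frac32\mu_\kappa$.
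$$\renewcommand\arraystretch{1.4}
\begin{array}{|l|ccccc|}\hline
\kappa&4&5&6&7&8\\\hline
\mu_\kappa&9&18&27&54&81\\
p_\kappa&6&7&8&10&11\\
\zeta=\zeta_\kappa(p_\kappa)&7/3&9/4&11/5&11/4&19/7\\
\binom{\zeta+\kappa}{\kappa}\mbox{ is more than}&20&27&35&90&116\\
p_\kappa^3/15\mbox{ is less than}&15&23&35&67&89\\\hline
\end{array}$$

Consider the function $f(s)=\binom{\zeta_\kappa(s)+\kappa}{\kappa}/s^3$ for real $s\geq p_\kappa$. The table shows that $f(p_\kappa)>1/15$ for $\kappa\leq8$. The same is true for $\kappa\geq9$, because then $\zeta_\kappa(\kappa+4)=(3\kappa-1)/(\kappa-1)>3$ and
$$f(\kappa+4)>\frac{(\kappa+1)(\kappa+2)(\kappa+3)}{6(\kappa+4)^3}\geq\frac16\left(\frac{10}{13}\right)^3>\frac1{15}.$$
Moreover, $f$ is increasing. Indeed, let $\alpha=\kappa/(2\kappa-2)>1/2$. The inequality between the arithmetic and the harmonic mean gives
$$\frac{f'(s)}{f(s)}=\sum_{j=1}^\kappa\frac{\alpha}{\zeta_\kappa(s)+j}-\frac3s\geq\frac{\alpha\kappa}{\alpha(s-1)+3/2}-\frac3s>\frac{4}{s+2}-\frac3s\geq0,$$
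since $s\geq6$. By \eqref{eq:size} we conclude that $m\geq p^3f(p)>p^3/15$, a contradiction.
\end{proof}

\begin{theorem}\label{t:cubic}
If $m\leq p^3/15$, then $pk\geq c$. Equality holds if and only if $\Lambda=m\N\cup(qm+\N)$.
\end{theorem}

\begin{proof}
If $I$ has a word of length at least $3$, then $W>0$ by Lemmas~\ref{l:layers} and \ref{l:large}. Otherwise, Proposition~\ref{p:blocked} gives $W\geq\sum_yD(y)\beta(y)\geq0$. This proves the inequality.

Suppose that $W=0$. Then all the words of $I$ have length at most $2$, and no direction is blocked at a word with $D\geq1$. Assume that some $e_i+e_j$ is in $I$. Then $D(e_i)\geq1$, so $e_i+e_l\in I$ for all $l$, and so $D(e_l)\geq1$ for all $l$. It follows that $I$ is the set of all words of length at most $2$, and $m=p(p+1)/2$. With $a_0=m$, the sums $a_i+a_j$ with $0\leq i\leq j\leq d$ are then distinct modulo $m$. So the $p(p-1)$ differences $a_i-a_j$ with $i\neq j$ are distinct and nonzero modulo $m$. This gives $p(p-1)<p(p+1)/2$, that is, $p\leq2$, which contradicts $m\leq p^3/15$.

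Hence $I=\{0,e_1,\dots,e_d\}$ and $p=m$. Now $0=W=m(k-q)+(qm-c)$ forces $k=q$ and $c=qm$, so $\Lambda=m\N\cup(qm+\N)$. Conversely, this semigroup has $p=m$, $k=q$ and $c=qm$.
\end{proof}

The primitive elements below the conductor remain primitive in all the descendants of a semigroup. If there is at least one of them, the multiplicity is also preserved. This gives a rule for pruning the semigroup tree.

\begin{corollary}
If $(p-r)^3\geq15m$, then $\Lambda$ and all its descendants satisfy the Wilf conjecture.
\end{corollary}

For instance, in multiplicity $60$ a subtree can be discarded as soon as its root has $10$ primitive elements below the conductor. The criterion $m\leq3p$ used in \cite{DEF} requires $20$.

\section{Semigroups with small rank}\label{s:rank}

The next theorem is the only result in this paper that depends on a computer search, namely Bacher's verification of the conjecture for $c\leq200$ \cite{Bacher}.

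\begin{theorem}\label{t:rank}
The Wilf conjecture holds for all semigroups with at most $23$ left elements.
\end{theorem}

\begin{proof}
Suppose that $W<0$, so that $c\geq201$. If $p\leq6$, then Theorem~\ref{t:log} gives $k>\frac{201}{6}\log2>23$.

Let $p\geq7$. By Lemma~\ref{l:layers} there is $h\geq3$ with $z_h>\zeta_{\kappa_h}(p)$. By \eqref{eq:drop}, a word of length $j$ that divides a word of $I_h$ has $D\geq h-j$. We count these words with \eqref{eq:mac}.
\begin{itemize}
\item If $\kappa_h=3$, then $z_h>4$. There are at least $1,5,11$ such words of length $0,1,2$, so $k\geq3+10+11=24$.
\item If $\kappa_h=4$, then $z_h>3$ and $h\geq4$. There are at least $1,4,7,11$ such words of length $0,1,2,3$, so $k\geq4+12+14+11=41$.
\item If $\kappa_h\geq5$, then $h\geq5$ and some $x\in I_h$ has at least $\mu_5=18$ divisors. The symmetry $y\mapsto x-y$ shows that the average of $h-|y|$ over these divisors is $h/2$, so $k\geq45$.\qedhere
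\end{itemize}
\end{proof}

\section{How far are we from the Wilf conjecture?}\label{s:howfar}

We have not proved the conjecture. Our results show that a counterexample must satisfy
$$\log2<\frac{pk}{c}<1,\qquad m>\frac{p^3}{15},\qquad r<\frac p2,\qquad k\geq24,$$
in addition to $c>3m$, $p\geq5$ and $c>200$, which come from \cite{EliahouMacaulay,Svoray,Bacher}.

The factor $\log2$ arises from the estimate $a\leq(m+t)\ceil{(a-t)/m}$, which is an equality for $a=m+t$. The first case in which something is lost is $3m<c\leq4m$. There the sum in Theorem~\ref{t:log} is at least $(c+3m)/2\geq7c/8$. Some loss is unavoidable in that theorem, because $(p-r)k+rq$ can be smaller than $c$: in Example~\ref{ex:14} it is $55$, while $c=56$.

The exponent $3$ in Theorem~\ref{t:cubic} is the limit of our counting argument. Once $m$ is of order $p^3$, the size of $I$ no longer prevents it from containing almost all the words of length $3$, and then few directions are blocked at the words of length $2$. Going further requires more information on the values $t(x)$ than their uniform distribution, which is all that we used.

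\end{document}
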